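\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks,colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\dd{\mathrm{dd}}
\def\JM{\mathbf{JM}}
\def\Un{\mathrm{U}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Densities of Dense Subgroups]{Densities of Dense Subgroups of Compact Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Peng and Zhou that the densities of the dense subgroups of a compact group $G$ fill the interval $[d(G),w(G)]$. One construction handles all compact groups, with no appeal to the structure theory of profinite, abelian or connected groups. It yields a transitive action of $G$ on a large product of coset spaces, and the required subgroup is the preimage of a $\Sigma$-product. As a by-product, every non-metrizable compact group has, in $\mathbf{ZFC}$, a proper dense $\omega$-bounded subgroup.
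\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Passing to a dense subspace can increase density. For instance, the Cantor cube $2^{\omega_1}$ is separable, whereas its dense subspace of finitely supported points is not. The density of a dense subspace of $X$ always lies between the density $d(X)$ and the weight $w(X)$, and one may ask which of these values are attained.

The set of attained values is the \emph{double density spectrum} $\dd(X)$ of Juh\'asz, van Mill, Soukup, and Szentmikl\'ossy \cite{JvMSS}. For a locally compact group no value is missed, as Juh\'asz and van Mill showed in \cite{JvM}. The analogue for subgroups was formulated by Peng and Zhou \cite{PZ}, whose notation we keep.

\begin{definition}
For a topological group $G$, put
\[
\dd^*(G)=\{d(H): H\text{ is a dense subgroup of }G\}.
\]
If this set equals $[d(G),w(G)]$, then $G$ has \emph{property $\JM^*$}.
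\end{definition}

Peng \cite{Peng} found locally compact groups without this property. He also proved that $w(G)\in\dd^*(G)$ for compact groups that are abelian or connected, and conjectured the same for all compact groups. The main theorem of \cite{PZ} confirms the conjecture and supplies all the intermediate values.

\begin{thmA}[Peng--Zhou]\label{ThA}
If $G$ is a compact group, then
\[
\dd^*(G)=[d(G),w(G)].
\]
\end{thmA}

The proof in \cite{PZ}, the only earlier one known to us, takes the group apart. Profinite groups are treated by means of generating sets converging to the identity. Structure theorems reduce the remaining case to a group $(A\times S)\rtimes E$, with $A$ connected abelian, $S$ semisimple and $E$ profinite. Two further constructions then give $E$-invariant dense subgroups. The one for $A$ uses Pontryagin duality and Maschke's theorem, and the one for $S$ analyses the action of $E$ on the simple factors.

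We prove Theorem~\ref{ThA} without decomposing $G$. The idea is to map $G$ onto a product of \emph{coset spaces} $G/M_\alpha$, where the subgroups $M_\alpha$ need not be normal. Each $M_\alpha$ is the set on which two suitably chosen unitary representations agree. The elements of $G$ that lie in all but countably many $M_\alpha$ form the required dense subgroup.

Several ingredients are borrowed. Pulling back points of small support from a product of groups is the method of \cite{Peng,PZ}. As in \cite{PZ}, we bound the density of the preimage by the Comfort--Itzkowitz theorem, and our transfinite recursion parallels the one used there in the abelian case. Lemma~\ref{closing} is a closing-off argument of L\"owenheim--Skolem type. The use of a diagonal subgroup to supplement a normal subgroup is familiar from finite group theory. The step that replaces the structure theory is Proposition~\ref{supplement}, which combines these last two devices.

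The construction also gives a stronger statement.

\begin{thmA}\label{ThB}
Let $G$ be a compact group and let $\kappa\in[d(G),w(G)]$ be uncountable. Then $G$ has a proper dense $\omega$-bounded subgroup of density $\kappa$. In particular, every non-metrizable compact group has a proper dense $\omega$-bounded, and hence countably compact, subgroup.
\end{thmA}

For abelian groups and for connected groups, the last assertion is due to Itzkowitz and Shakhmatov \cite{IS}; see also \cite{CvM}. For an arbitrary non-metrizable compact group, a proper dense countably compact subgroup was known to exist if $2^{\omega_1}>2^\omega$; see the account in \cite{DS}. We do not know of an earlier proof of the general case in $\mathbf{ZFC}$.

Theorem~\ref{ThA} is proved in Section~\ref{s2}, and Theorem~\ref{ThB} is read off from that proof in Section~\ref{s3}. The results of \cite{PZ} on closed subgroups are independent of Theorem~\ref{ThA} and are not considered here.

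\subsection{Notation and Terminology}

All groups are Hausdorff, and intervals consist of cardinals. A space is \emph{$\omega$-bounded} if each of its countable subsets lies in a compact subset.

A \emph{representation} of a compact group $G$ means a continuous homomorphism from $G$ to a unitary group $\Un(n)$, $n\geq1$. For a set $S$ of representations we write
\[
\ker S=\bigcap_{\sigma\in S}\ker\sigma,
\]
with $\ker\emptyset=G$. Note that $\ker(\sigma\oplus\rho)=\ker\sigma\cap\ker\rho$. The \emph{joint image} of representations $\sigma$ and $\rho:G\to\Un(n)$ is
\[
\Gamma(\sigma,\rho)=\{(\sigma(g),\rho(g)):g\in G\}.
\]
It is a closed subgroup of the compact Lie group $\sigma(G)\times\Un(n)$.

We quote three classical facts.
\begin{itemize}
\item[(F1)] The representations of a compact group separate its points (Peter--Weyl; see \cite[Ch.~2]{HM}).
\item[(F2)] A compact Lie group has only countably many conjugacy classes of closed subgroups (\cite[1.7.27]{Pal}; see also \cite[Theorem~3.8]{Khan}).
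\item[(F3)] If $M$ is a closed subgroup of a compact group $G$, then $d(M)\leq d(G)$ (Comfort--Itzkowitz \cite{CIt}).
\end{itemize}

\begin{remark}
Fact (F2) requires no classification of Lie groups. We recall a standard derivation. By \cite[Theorem~1]{MZ}, a closed subgroup $P$ of a compact Lie group lies in an open set $W_P$ such that every subgroup contained in $W_P$ is conjugate to a subgroup of $P$. As $P$ is compact, we may take $W_P$ to be a finite union of members of a fixed countable base, which leaves countably many possibilities. If $W_P=W_Q$, then each of $P,Q$ is conjugate to a subgroup of the other. They therefore have the same dimension and the same number of components, and so are conjugate.
\end{remark}

\subsection{Some Lemmas}

In both lemmas, $G$ is a compact group. The first is the usual chain condition for compact Lie groups.

\begin{lemma}\label{chain}
Let $S$ be a non-empty set of representations of $G$, closed under $\oplus$. For every representation $\rho$ of $G$ there is $\sigma\in S$ such that $\rho(\ker\sigma)=\rho(\ker S)$.
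\end{lemma}

\begin{proof}
Choose $\sigma\in S$ so that the compact Lie group $\rho(\ker\sigma)$ has the least possible dimension and, subject to this, the fewest components. Then $\rho(\ker(\sigma\oplus\tau))=\rho(\ker\sigma)$ for all $\tau\in S$. Hence, for each $u\in\rho(\ker\sigma)$, the closed sets $\rho^{-1}(u)\cap\ker\tau$, $\tau\in S$, are non-empty. They form a downward directed family, so by compactness they have a common point. Thus $u\in\rho(\ker S)$. The other inclusion is clear.
\end{proof}

The second lemma enlarges a set of representations until every representation of $G$ can be imitated by one that is trivial on the common kernel.

\begin{lemma}\label{closing}
Every set $R$ of representations of $G$ is contained in a non-empty set $S$ of representations such that:
\begin{itemize}
\item[(i)] $S$ is closed under $\oplus$, and $|S|\leq\max\{|R|,\omega\}$;
\item[(ii)] for every $\sigma\in S$ and every representation $\rho:G\to\Un(n)$, there is a representation $\rho':G\to\Un(n)$, trivial on $\ker S$, with $\Gamma(\sigma,\rho')=\Gamma(\sigma,\rho)$.
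\end{itemize}
\end{lemma}

\begin{proof}
Fix a representation $\sigma$. By (F2), for each $n$ the groups $\Gamma(\sigma,\tau)$, with $\tau:G\to\Un(n)$, fall into countably many conjugacy classes in $\sigma(G)\times\Un(n)$. Choosing one $\tau$ for each $n$ and each class gives a countable set $C_\sigma$ of representations. Let $S$ be the smallest set that contains $R$ and a trivial representation, is closed under $\oplus$, and includes $C_\sigma$ whenever it contains $\sigma$. Then (i) holds.

Given $\sigma$ and $\rho$ as in (ii), take $\tau\in C_\sigma$ with $\Gamma(\sigma,\tau)$ conjugate to $\Gamma(\sigma,\rho)$ in $\sigma(G)\times\Un(n)$. Every element of $\sigma(G)\times\Un(n)$ has the form $(1,u)\gamma$ with $u\in\Un(n)$ and $\gamma\in\Gamma(\sigma,\tau)$. So, for some $u$,
\[
\Gamma(\sigma,\rho)=(1,u)\,\Gamma(\sigma,\tau)\,(1,u)^{-1}=\Gamma(\sigma,u\tau u^{-1}).
\]
Since $\tau\in S$, the representation $\rho'=u\tau u^{-1}$ is trivial on $\ker S$.
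\end{proof}

\section{Proof of Theorem \ref{ThA}}\label{s2}

We first show that the common kernel of a small set of representations has a proper closed supplement. Iterating this maps $G$ onto a product of coset spaces, from which we pull back the dense subgroup.

\subsection{Proper Supplements}

\begin{proposition}\label{supplement}
Let $G$ be a compact group, and let $R$ be a set of representations of $G$ with $\max\{|R|,\omega\}<w(G)$. Then $G$ has a proper closed subgroup $M$ that contains the kernel of a representation and satisfies $G=M\cdot\ker R$.
\end{proposition}

\begin{proof}
Take $S\supseteq R$ as in Lemma~\ref{closing}, and put $K=\ker S\subseteq\ker R$. The group $K$ is non-trivial, since otherwise $G$ would embed in $\prod_{\sigma\in S}\sigma(G)$, whose weight is less than $w(G)$. By (F1), some representation $\rho:G\to\Un(n)$ is non-trivial on $K$. Lemmas~\ref{chain} and~\ref{closing} give, in turn, $\sigma\in S$ and $\rho':G\to\Un(n)$ such that
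\[
\rho(\ker\sigma)=\rho(K),\qquad \rho'(K)=\{1\},\qquad
\Gamma(\sigma,\rho')=\Gamma(\sigma,\rho).
\]
Define
\[
M=\{g\in G:\rho(g)=\rho'(g)\}.
\]
This is a closed subgroup containing $\ker(\rho\oplus\rho')$. It is proper because $\rho$ and $\rho'$ differ on $K$.

Let $g\in G$. As the two joint images coincide, there is $h\in G$ with $\sigma(h)=\sigma(g)$ and $\rho(h)=\rho'(g)$. Then $g^{-1}h\in\ker\sigma$, so $\rho(g^{-1}h)=\rho(k)$ for some $k\in K$. Consequently,
\[
\rho(gk)=\rho(h)=\rho'(g)=\rho'(gk).
\]
Thus $gk\in M$, and $g\in MK\subseteq M\cdot\ker R$.
\end{proof}

\subsection{Products of Coset Spaces}

\begin{proposition}\label{product}
Let $G$ be a compact group and let $\omega<\kappa\leq w(G)$. There are proper closed subgroups $M_\alpha$, $\alpha<\kappa$, such that each $G/M_\alpha$ is second countable and the map
\[
p:G\longrightarrow X=\prod_{\alpha<\kappa}G/M_\alpha,\qquad
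p(g)=(gM_\alpha)_{\alpha<\kappa},
\]
is a continuous open surjection.
\end{proposition}

\begin{proof}
We choose the subgroups $M_\alpha$ and representations $\pi_\alpha$ by recursion. At stage $\alpha<\kappa$, put $R_\alpha=\{\pi_\beta:\beta<\alpha\}$. Since $\max\{|R_\alpha|,\omega\}<\kappa\leq w(G)$, Proposition~\ref{supplement} provides a proper closed subgroup $M_\alpha$ and a representation $\pi_\alpha$ with
\[
\ker\pi_\alpha\subseteq M_\alpha,\qquad G=M_\alpha\cdot\ker R_\alpha.
\]
The space $G/M_\alpha$ is a coset space of $\pi_\alpha(G)$, so it is second countable.

To see that $p$ is onto, let cosets $x_\alpha M_\alpha$, $\alpha<\kappa$, be given. By compactness, it suffices to show that any finitely many of them meet, and we add them one at a time in increasing order of index. Suppose that $g\in x_\beta M_\beta$ for all $\beta$ in a finite set $F\subseteq\alpha$. Write $x_\alpha^{-1}g=mk$ with $m\in M_\alpha$ and $k\in\ker R_\alpha$. Then $gk^{-1}\in x_\alpha M_\alpha$. For $\beta\in F$ we have $k\in\ker\pi_\beta\subseteq M_\beta$, so $gk^{-1}\in x_\beta M_\beta$ as well.

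Finally, $p$ is the composition of the open quotient map $G\to G/\bigcap_\alpha M_\alpha$ with a continuous bijection of compact Hausdorff spaces. Hence $p$ is open.
\end{proof}

\begin{remark}
The subgroups $M_\alpha$ cannot in general be normal. Let $G=\mathbb Z(3)^\kappa\rtimes\mathbb Z(2)$, where $\mathbb Z(2)$ acts by inversion. Every proper normal subgroup of $G$ lies in $\mathbb Z(3)^\kappa$, so no quotient group of $G$ is a product of even two non-trivial groups.
\end{remark}

\subsection{The Dense Subgroup}\label{construction}

\begin{proof}[Proof of Theorem \ref{ThA}]
Every dense subgroup $H$ of $G$ satisfies $d(G)\leq d(H)\leq w(G)$. Conversely, let $\kappa\in[d(G),w(G)]$. If $\kappa\leq\omega$, then $\kappa=d(G)$, whether $G$ is finite or infinite, and $G$ itself has the required density.

Assume that $\kappa>\omega$, and take $M_\alpha$, $X$ and $p$ from Proposition~\ref{product}. Put
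\[
\supp(g)=\{\alpha<\kappa:g\notin M_\alpha\},\qquad
H=\{g\in G:|\supp(g)|\leq\omega\}.
\]
Since $\supp(gh^{-1})\subseteq\supp(g)\cup\supp(h)$, the set $H$ is a subgroup. It contains $M=\bigcap_{\alpha<\kappa}M_\alpha$.

As $p$ is onto, $p(H)$ consists of all points of $X$ that differ from $p(1)$ in at most countably many coordinates. This $\Sigma$-product is dense in $X$, and $w(X)\leq\kappa$. So there is $T\subseteq H$ with $|T|\leq\kappa$ and $p(T)$ dense in $X$. Because $p$ is open, $TM=p^{-1}(p(T))$ is dense in $G$. By (F3), $M$ has a dense subset $E$ with $|E|\leq d(G)\leq\kappa$. The set $TE\subseteq H$ is dense in $TM$, and hence in $G$. Therefore $H$ is dense in $G$ and $d(H)\leq\kappa$.

Now let $D\subseteq H$ with $|D|<\kappa$. The supports of the elements of $D$ cover at most $\max\{|D|,\omega\}<\kappa$ indices, so $D\subseteq M_\alpha$ for some $\alpha$. Since $M_\alpha$ is proper and closed, $D$ is not dense in $G$, and therefore not dense in $H$. Thus $d(H)=\kappa$.
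\end{proof}

\section{Dense \texorpdfstring{$\omega$}{omega}-Bounded Subgroups}\label{s3}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $H$ be the dense subgroup of density $\kappa$ constructed in Subsection~\ref{construction}. Each factor of $X$ has at least two points and $p$ is onto, so some $g\in G$ has $\supp(g)=\kappa$. Hence $H\neq G$.

If $D\subseteq H$ is countable, then so is $C=\bigcup_{g\in D}\supp(g)$, and
\[
D\subseteq\bigcap_{\alpha\in\kappa\setminus C}M_\alpha\subseteq H.
\]
The middle group is compact, so $H$ is $\omega$-bounded. For the last assertion of the theorem, take $\kappa=w(G)$.
\end{proof}

\end{document}
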